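\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\B}{\mathcal B}
\newcommand{\NN}{\mathcal N}
\newcommand{\Sp}{\mathcal S}
\newcommand{\cD}{\overline D}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{A Denjoy--Carleman--Ahlfors theorem for escaping sets of meromorphic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the escaping set of a transcendental meromorphic function with $p$ logarithmic singularities has Hausdorff dimension at least $p/(p+2)$. The bound is sharp and is attained by Nevanlinna functions. No assumption is made on the growth, the poles or the other singular values. The result follows from a general lower bound in terms of the inverse branches over an arbitrary disk, which need not meet the Julia set.

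\medskip
\emph{Mathematics Subject Classification}: 30D05 (primary), 37F10, 30D35 (secondary).

\medskip
\emph{Keywords}: Meromorphic functions, logarithmic singularities, Hausdorff dimension, escaping sets.
\end{abstract}

\section{Introduction and main results}

Let $f:\C\to\widehat\C$ be transcendental and meromorphic. Its \emph{Julia set} $\J(f)$ consists of the points of $\C$ near which the iterates fail to be defined or fail to be normal; see \cite{Be} for the basic theory. Its \emph{escaping set}, first studied by Eremenko \cite{Er} and Dom\'inguez \cite{Do}, is
$$\I(f)=\{z\in\C: f^n(z)\to\infty\text{ as }n\to\infty\}.$$

Most of what is known about the Hausdorff dimension $\dim\I(f)$ concerns the class $\B$ of functions whose finite critical and asymptotic values form a bounded set. If $f\in\B$ has finite order and $\infty$ is an asymptotic value, then $\dim\I(f)=2$; see \cite{Mc,Ba,Sch,BRS}. When $\infty$ is not an asymptotic value, Bergweiler and Kotus \cite{BK} obtained the upper bound $2M\rho/(2+M\rho)$, where $\rho$ is the order and $M$ bounds the multiplicities of the poles. Even with finitely many singular values, every dimension in $[0,2]$ occurs \cite{AC,BC}, and every dimension in $[1,2]$ occurs for entire functions \cite{FS}.

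Cui \cite{Cui} found the exact value for \emph{Nevanlinna functions}, that is, for functions whose Schwarzian derivative is a polynomial.

\begin{thma}
If the Schwarzian derivative of $f$ is a polynomial of degree $m$ and $\infty$ is not an asymptotic value, then $\dim\I(f)=(m+2)/(m+4)$.
\end{thma}

Mayer and Urba\'nski \cite{MU} extended this as follows.

\begin{thmb}
Let $f\in\B$, and suppose that $\infty$ is not an asymptotic value. Write $f(z)\sim(b_j/(z-a_j))^{m_j}$ at the poles $a_j$, and suppose that $M=\limsup m_j<\infty$. Then $\dim\I(f)$ is the critical exponent of the series
\begin{equation}\label{BKseries}
\sum_{a_j\ne0}\left(\frac{|b_j|}{|a_j|^{1+1/M}}\right)^t .
\end{equation}
\end{thmb}

The inverse of the function in Theorem A has exactly $p=m+2$ logarithmic singularities, so the dimension there equals $p/(p+2)$. We show that these singularities alone force the lower bound. Thus Nevanlinna functions minimize the dimension among \emph{all} meromorphic functions with $p$ logarithmic singularities.

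\begin{theorem}\label{main}
Let $f$ be a transcendental meromorphic function whose inverse has at least $p\ge1$ logarithmic singularities. Then
$$\dim\big(\I(f)\cap\J(f)\big)\ge\frac{p}{p+2}.$$
If $f$ has infinitely many poles of multiplicity at least $M$, then
$$\dim\big(\I(f)\cap\J(f)\big)\ge\frac{Mp}{Mp+2}.$$
For all $p$ and $M$ there is a function with $p$ logarithmic singularities and infinitely many poles, all of multiplicity $M$, for which $\dim\I(f)=Mp/(Mp+2)$.
\end{theorem}

In particular, if $d=\dim\I(f)<1$, then there are at most $2d/(1-d)$ logarithmic singularities. One logarithmic singularity together with poles of unbounded multiplicity gives $\dim\I(f)\ge1$.

\begin{remark}
The Denjoy--Carleman--Ahlfors theorem \cite[Section XI.4]{Ne} bounds the number of direct singularities in terms of the order. Theorem \ref{main} cannot be reduced to it, because there are functions in $\B$ of infinite order with $\dim\I(f)=0$ \cite{MU}. Moreover, the word ``logarithmic'' in Theorem \ref{main} cannot be replaced by ``direct''; see the end of Section 3.
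\end{remark}

Theorem \ref{main} comes from a more general estimate. For a disk $\Delta\subset\C$ with centre $w_0$, let $g_j$ be those branches of $f^{-1}$ which are holomorphic in $\Delta$, and put $z_j=g_j(w_0)$. Other branches may be singular in $\Delta$. Define
\begin{equation}\label{delta}
\delta_M(\Delta)=\inf\Big\{t>0:\ \sum_{z_j\neq0}\big(|f'(z_j)|\,|z_j|^{1+1/M}\big)^{-t}<\infty\Big\}.
\end{equation}

\begin{theorem}\label{general}
Let $f$ be a meromorphic function with infinitely many poles of multiplicity at least $M$.
\begin{itemize}
\item[(a)] For every disk $\Delta$ we have $\dim(\I(f)\cap\J(f))\ge\min\{\delta_M(\Delta),1\}$.
\item[(b)] If $\Delta_n$ are disks centred at distinct poles of multiplicity at least $M$, then $\dim(\I(f)\cap\J(f))\ge\limsup_{n\to\infty}\delta_M(\Delta_n)$.
\end{itemize}
The number $1$ in {\rm(a)} cannot be replaced by a larger one.
\end{theorem}

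In the setting of Theorem B, the series \eqref{BKseries} and \eqref{delta} have the same critical exponent for disks near $\infty$; see \cite[Section 3]{MU}. So (b) contains the lower bounds in Theorems A and B. It is a variant of the argument in \cite{MU} and is included because it needs little extra work. Earlier, Mayer \cite{Ma1} used the series in \eqref{delta}, with $w_0$ a pole outside the closure of the singular values, to estimate the hyperbolic dimension. The new part is (a). We obtain lower bounds only, and do not claim a formula for $\dim\I(f)$ outside the setting of Theorem B.

The disk in (a) may lie in the Fatou set, and we have no control of the inverse branches near the Julia set. So the conformal iterated function systems of \cite{Ma1,MU} are not available. We replace distortion estimates by a theorem of Landau type (Proposition \ref{landau}). It says that a meromorphic function with a large derivative at one point cannot have a thin preimage of a thick set, however many critical points it has. Its proof combines Painlev\'e's removability argument with a merging of disks as in Cartan's lemma. For related questions on the size of omitted sets, see Toppila \cite{To}.

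\medskip
\noindent\emph{Notations.} We write $D(a,r)$ and $\cD(a,r)$ for open and closed disks, and $dA$ for area measure. A \emph{measure} is a compactly supported Borel probability measure on $\C$. For a non-decreasing function $\omega$ of the variable $r\geq 0$, we write $\mu\prec\omega$ if $\mu(U)\le\omega(\diam U)$ for all Borel sets $U$. If $\omega$ is continuous, this relation is preserved under weak limits. Finally, $x\asymp y$ means that $x/y$ lies between two positive constants.

\section{Preliminaries}

\noindent\emph{Singularities and poles.}
A logarithmic singularity over $a\in\C$ is given by a component $\Omega$ of $f^{-1}(D(a,\varepsilon))$, called a \emph{tract}, and a conformal map $\varphi$ from $H=\{\re\zeta>0\}$ onto $\Omega$ such that $f(\varphi(\zeta))=a+\varepsilon e^{-\zeta}$. For $a=\infty$ one uses $\{|w|>1/\varepsilon\}$ and $f(\varphi(\zeta))=e^\zeta/\varepsilon$. We have $\varphi(x)\to\infty$ as $x\to+\infty$. For small $\varepsilon$, the tracts of finitely many distinct singularities are disjoint and lie in $\{|z|>1\}$. See \cite{Ne} or \cite[Section 2]{BRS}.

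Let $D$ be a closed disk centred at a pole $a$ of multiplicity $q\ge M$. Near $a$ we have $f=h^{-q}$ with $h$ univalent. Hence there is $R_1$ such that every simply connected domain in $\{|w|>R_1\}$ carries a branch $G(w)=h^{-1}(w^{-1/q})$ of $f^{-1}$ with values in $D$, and $|G'(w)|\asymp|w|^{-1-1/q}$. Apply Koebe's distortion theorem in $D(v,|v|/2)$. This gives $c>0$ such that, for large $|v|$,
\begin{equation}\label{pole}
|G(x)-G(y)|\ge c\,|v|^{-1-1/M}|x-y|\quad\text{for }x,y\in\cD(v,|v|/4).
\end{equation}

We also use the Ahlfors five islands theorem in the following form \cite{Ne,Be}. Among any five disks with disjoint closures there is one such that, for every $R$, some domain in $\{|z|>R\}$ is mapped conformally onto it by $f$.

\bigskip
\noindent\emph{Gauge functions and covers.}
For the rest of this section fix $0<\alpha<t<1$. Let $\Psi$ be the set of continuous functions $\psi:[0,\infty)\to[0,\infty)$ such that
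$$\frac{\psi(r)}{r^\alpha}\text{ is non-decreasing},\qquad\frac{\psi(r)}{r^t}\text{ is non-increasing},\qquad1\le\psi(1)\le2 .$$
Then $r^t\le\psi(r)\le2r^\alpha$ for $r\le1$. Frostman's lemma \cite[Chapter II]{Ca} says the following. If a compact set has no finite cover by closed disks with radii satisfying $\sum\psi(r_j)\le\eta$, then it supports a measure $\nu\prec(C/\eta)\psi$, where $C$ is absolute.

Put $\Phi(x)=\log(1+x)$. This function is subadditive, and $\Phi(xy)\le(1+x)\Phi(y)$ for $x,y\ge0$. If $u$ is holomorphic, then $\Phi(|u|)$ is subharmonic. For $\mu\prec\psi\in\Psi$, $x\in\C$ and $r>0$ we have
\begin{equation}\label{pot}
\int\Phi\Big(\frac r{|x-w|}\Big)d\mu(w)=\int_0^\infty\frac{\mu(D(x,r/y))}{1+y}\,dy\le C_1\psi(r),
\end{equation}
where $C_1=2/(1-t)+2/\alpha$. Indeed, $\psi(2r/y)$ is at most $2y^{-t}\psi(r)$ for $y\le1$, and at most $2y^{-\alpha}\psi(r)$ for $y\ge1$.

Let $\kappa\in(0,1/4)$ be so small that
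\begin{equation}\label{kappa}
t\Big(1+\frac\kappa2\Big)\le1\quad\text{and}\quad\Big(\frac{2\kappa}{1-t}\Big)^{1/t}\le\frac\kappa{64}.
\end{equation}

\begin{lemma}\label{cover}
Let $\psi\in\Psi$, and suppose that a compact set $K$ has a finite cover by closed disks with $\sum\psi(r_j)\le\eta$. Then it has such a cover by pairwise disjoint disks $D_j=\cD(c_j,r_j)$, each meeting $K$, for which the sets
$$\NN(j)=\{i\ne j: D_i\cap\cD(c_j,(1+\kappa)r_j)\ne\emptyset\}$$
satisfy
\begin{equation}\label{dust}
\sum_{i\in\NN(j)}\psi(r_i)\le2\kappa\,\psi(r_j)\quad\text{and}\quad\sum_{i\in\NN(j)}r_i\le\frac{\kappa r_j}{64}.
\end{equation}
\end{lemma}

\begin{proof}
Among the covers with $\sum\psi(r_j)\le\eta$, take one with the least number of disks. Then every disk meets $K$. Moreover, if two or more of the disks lie in a closed disk of radius $r$, then the sum of their values $\psi(r_i)$ is less than $\psi(r)$.

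Let $i\in\NN(j)$. Then $D_i\cup D_j$ lies in a disk of radius $r_i+r_j+\kappa r_j/2$. Suppose that $x=r_j/r_i\le1$. Since $\psi(r)/r^t$ is non-increasing, minimality gives
$$1+x^t<\big(1+(1+\kappa/2)x\big)^t\le1+x,$$
which is impossible. Hence $r_i<r_j$. In particular the disks are disjoint. With $x=r_i/r_j$ we obtain in the same way
$$1+x^t<(1+x+\kappa/2)^t\le1+tx^t+\kappa/2,$$
so $x\le\kappa/64$ by \eqref{kappa}.

Thus $D_j$ and all $D_i$ with $i\in\NN(j)$ lie in $\cD(c_j,(1+2\kappa)r_j)$. Since $\psi((1+2\kappa)r_j)\le(1+2\kappa)\psi(r_j)$, minimality gives the first inequality in \eqref{dust}. It implies $\sum_{i\in\NN(j)}(r_i/r_j)^t\le2\kappa$. Hence $\sum_{i\in\NN(j)}r_i/r_j\le(2\kappa)^{1/t}\le\kappa/64$.
\end{proof}

\bigskip
\noindent\emph{Preimages under meromorphic functions.}
Given a meromorphic function $g$ and a disk $D_i=\cD(c_i,r_i)$, let $P_i$ be the sum of the principal parts of $g$ at its poles in $D_i$. Put
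$$\|P_i\|=\sup_{|z-c_i|\ge2r_i}|z-c_i|\,|P_i(z)|.$$

\begin{lemma}\label{mean}
Let $g$ be meromorphic in $\C$. Suppose that its poles in $\cD(\zeta,3\rho)$ are covered by finitely many disjoint disks $D_i$ with $\sum r_i\le\rho/8$. Then $u=g-\sum P_i$ satisfies
$$\max_{\cD(\zeta,\rho)}\Phi(\rho|u|)\le\frac1{\rho^2}\int_{D(\zeta,3\rho)}\Phi(\rho|g|)\,dA+23\sum\Phi(\|P_i\|).$$
\end{lemma}

\begin{proof}
The function $u$ is holomorphic on $\cD(\zeta,3\rho)$. By the Poisson formula, the left side is at most three times the mean of $\Phi(\rho|u|)$ over $|z-\zeta|=s$, for every $s\in[2\rho,3\rho]$. The radii $s$ for which this circle misses all the disks $D(c_i,2r_i)$ form a set of length at least $\rho/2$. On these circles,
$$\Phi(\rho|u(z)|)\le\Phi(\rho|g(z)|)+\sum\Big(1+\frac\rho{|z-c_i|}\Big)\Phi(\|P_i\|).$$
Integrating over these radii bounds the left side by $3/(2\pi\rho^2)$ times the integral of the last expression over $D(\zeta,3\rho)$. The integral of $1+\rho/|z-c_i|$ over this disk is at most $15\pi\rho^2$.
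\end{proof}

\begin{proposition}\label{landau}
There is $L=L(\alpha,t)$, and for each $\theta\in(0,1)$ there is $C_2=C_2(\alpha,t,\theta)$, with the following property. Let $\mu\prec\psi\in\Psi$ and $E=\supp\mu$. Let $F$ be meromorphic in $\C$ and holomorphic in $D(0,\theta)$, and suppose that
$$F(D(0,\theta))\cap E=\emptyset\quad\text{and}\quad|F'(0)|>L\,|F(0)-w|^2\ \text{ for all }w\in E.$$
Then $K=F^{-1}(E)\cap\cD(0,4)$ supports a measure $\nu\prec C_2\psi$.
\end{proposition}

\begin{proof}
By Frostman's lemma it suffices to find $\eta=\eta(\alpha,t,\theta)\in(0,\theta/8]$ such that $K$ has no finite cover with $\sum\psi(r_j)\le\eta$. Suppose that there is such a cover, and take it as in Lemma \ref{cover}. Then $\sum r_j\le\eta$.

For $w\in E$ put $g=1/(F-w)$. The poles of $g$ in $\cD(0,4)$ lie in $K$. Call $j$ \emph{inner} if $\cD(c_j,2r_j)\subset\cD(0,4)$. By \eqref{dust}, if $j$ is inner, then so is every $i\in\NN(j)$. For inner $j$, the function $P_j$ is a Cauchy integral of $g$ over a fixed circle slightly larger than $\partial D_j$. Hence $\|P_j\|$ is lower semicontinuous in $w$. We first show that
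\begin{equation}\label{key}
e_j:=\int\Phi(\|P_j\|)\,d\mu(w)\le A\,\psi(r_j)\quad\text{for inner }j,
\end{equation}
with $A=A(\alpha,t)$.

Fix an inner $j$ and put $u=g-\sum_{i\in\NN(j)}P_i$. The poles of $u$ in $D(c_j,(1+\kappa)r_j)$ lie in $D_j$, and their principal parts add up to $P_j$. Let $\Gamma$ be the circle $|\zeta-c_j|=(1+\kappa/2)r_j$. For $|z-c_j|\ge2r_j$ we have
$$P_j(z)=\frac1{2\pi i}\int_\Gamma\frac{u(\zeta)}{z-\zeta}\,d\zeta,\qquad\text{and therefore}\qquad\|P_j\|\le\int_\Gamma|u|\,|d\zeta|.$$
Put $\rho=\kappa r_j/8$. Divide $\Gamma$ into $n\le60/\kappa$ equal arcs of length between $\rho/2$ and $\rho$, with midpoints $\zeta_1,\dots,\zeta_n$. Let $\NN_l$ be the set of $i\in\NN(j)$ for which $D_i$ meets $\cD(\zeta_l,3\rho)$, and put $u_l=g-\sum_{i\in\NN_l}P_i$. Each $i$ belongs to a bounded number of the sets $\NN_l$. If $i\in\NN(j)\setminus\NN_l$ and $|z-\zeta_l|\le\rho$, then
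$$|z-c_i|\ge\tfrac12(\rho+|\zeta_l-c_i|)\ge2r_i.$$
Since $\sum_l\rho/(\rho+|\zeta_l-c_i|)=O(\log(1/\kappa))$, we obtain
$$\|P_j\|\le\sum_{l=1}^n\rho\max_{\cD(\zeta_l,\rho)}|u_l|+C\log(1/\kappa)\sum_{i\in\NN(j)}\|P_i\|$$
with an absolute constant $C$.

Each disk $\cD(\zeta_l,3\rho)$ lies in the annulus $r_j<|z-c_j|<(1+\kappa)r_j$. So, by \eqref{dust}, Lemma \ref{mean} applies to $u_l$. Applying $\Phi$ to the last inequality gives
$$\Phi(\|P_j\|)\le\sum_{l=1}^n\frac1{\rho^2}\int_{D(\zeta_l,3\rho)}\Phi(\rho|g|)\,dA+C_0\log(1/\kappa)\sum_{i\in\NN(j)}\Phi(\|P_i\|),$$
where $C_0$ is absolute. Now integrate with respect to $\mu$, using \eqref{pot} with $x=F(z)$. This yields
$$e_j\le\frac{540\pi C_1}\kappa\,\psi(r_j)+C_0\log(1/\kappa)\sum_{i\in\NN(j)}e_i .$$
We may assume that $\kappa=\kappa(t)$ also satisfies $4C_0\kappa\log(1/\kappa)\le1$. Put $A=1080\pi C_1/\kappa$. Since $r_i<r_j$ for $i\in\NN(j)$, the estimate \eqref{key} follows from \eqref{dust} by induction on the radii.

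Next consider the disks $D_i$ which meet $\cD(0,3)$. Their indices are inner, and all sums below are taken over them. Apply Lemma \ref{mean} with $\zeta=0$ and $\rho=1$ to $u=g-\sum P_i$. By \eqref{pot} and \eqref{key}, the right side in that lemma has $\mu$-integral at most $Q=18\pi C_1+23A$. Also, $\sum\Phi(\|P_i\|)$ has $\mu$-integral at most $A\eta$. By Chebyshev's inequality there is $w\in E$ such that
$$\max_{\cD(0,1)}|u|\le e^{3Q}\quad\text{and}\quad\sum\|P_i\|\le e^{3A\eta}-1 .$$
Every $D_i$ meets $K$, and $K$ misses $D(0,\theta)$. Hence $|z-c_i|\ge\theta/4\ge2r_i$ for $|z|\le\theta/2$. Cauchy's estimates now give
$$\frac{|F'(0)|}{|F(0)-w|^2}=|g'(0)|\le e^{3Q}+\frac8{\theta^2}\big(e^{3A\eta}-1\big).$$
With $L=e^{3Q}+1$ and $\eta$ small enough, this contradicts the hypothesis.
\end{proof}

\section{The estimate of the Hausdorff dimension}

We first prove the inequalities in Theorem \ref{general}, then deduce those in Theorem \ref{main}, and finish with the examples.

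\bigskip
\noindent\emph{Reduction to one disk.}
A \emph{route} from $D$ to $D'$ is a finite sequence $K_0=D,K_1,\dots,K_l=D'$ of compact subsets of $\C$, with $l\ge1$. A point $z$ \emph{follows} the route if $f^i(z)\in K_i$ for $0\le i\le l$. These points form a compact set. A measure $\nu$ is a \emph{pullback} of $\mu$ along the route if every $z\in\supp\nu$ follows the route and satisfies $f^l(z)\in\supp\mu$. Routes can be concatenated, and pullbacks then compose. If $\supp\mu\subset\J(f)$, then $\supp\nu\subset\J(f)$.

\begin{proposition}\label{step}
Let $t$ be positive and smaller than the lower bound claimed in part {\rm(a)} or {\rm(b)} of Theorem \ref{general}. For every $R$ there are a constant $T$ and a closed disk $D\subset\{|z|>R\}$ of radius at most $1/2$, centred at a pole of multiplicity at least $M$, such that:
\begin{itemize}
\item[(i)] $D\cap\J(f)$ supports a measure $\mu\prec Tr^t$;
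\item[(ii)] for every $T'\geq 1$ there is a route in $\{|z|>R\}$ from $D$ to $D$ along which every measure $\mu\prec T'r^t$ on $D$ has a pullback $\nu\prec Tr^t$.
\end{itemize}
\end{proposition}

Assume this for the moment. As in \cite{MU}, we let the construction move out to infinity. Apply the proposition with values of $R$ tending to $\infty$, obtaining disks $D^{(n)}$ and constants $T_n$. Choose each $R$ so large that, by \eqref{pole}, a branch $G$ of $f^{-1}$ maps $D^{(n+1)}$ into $D^{(n)}$ in a bi-Lipschitz way. Combining $G$ with (ii) gives a route from $D^{(n)}$ to $D^{(n+1)}$ along which every $\mu\prec T_{n+1}r^t$ on $D^{(n+1)}$ has a pullback $\nu\prec T_nr^t$.

Let $X_n$ be the set of points of $\J(f)$ which follow the concatenation of the first $n$ routes. The sets $X_n$ are compact and decreasing, and $\bigcap X_n\subset\I(f)$. By (i), $X_n$ supports a measure $\nu_n\prec T_1r^t$. A weak limit point $\nu$ of $(\nu_n)$ is supported in $\bigcap X_n$ and satisfies $\nu\prec T_1r^t$. The mass distribution principle gives $\dim(\I(f)\cap\J(f))\ge t$, which proves (a) and (b).

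\bigskip
\noindent\emph{Clusters of inverse branches.}
Let $\Delta=D(w_0,r_0)$ and $\delta_M(\Delta)>t+2\varepsilon$, where $\varepsilon>0$. Put $s_j=r_0/(4|f'(z_j)|)$. By Koebe's one-quarter theorem, $D(z_j,s_j)\subset g_j(\Delta)$. These disks are therefore disjoint, and $s_j\le|z_j|$ with at most one exception.

For $k\ge0$, cover the annulus $2^k\le|z|\le2^{k+1}$ by a fixed number of disks $\cD(v,|v|/8)$ with centres in the annulus. Apart from finitely many, the points $z_j$ can be sorted into classes given by
$$z_j\in\cD(v,|v|/8)\quad\text{and}\quad s\le s_j<2s,\qquad\text{where }s=2^{k+1-l},\ l\ge0.$$
For a class with $N$ members put $\sigma=s|v|^{-1-1/M}\asymp2^{-l-k/M}$. Its contribution to the series in \eqref{delta}, with exponent $t+2\varepsilon$, is comparable to $N\sigma^{t+2\varepsilon}$. This series diverges, whereas $\sum_{k,l}2^{-(l+k/M)\varepsilon}$ converges. Hence infinitely many classes satisfy
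\begin{equation}\label{gain}
N\ge\sigma^{-t-\varepsilon}.
\end{equation}
We call them \emph{clusters}. Since the $z_j$ have no finite accumulation point, $|v|\to\infty$ along the clusters. Thus $\sigma\to0$ and $N\to\infty$. Comparing areas gives $Ns^2=O(|v|^2)$, so $s/|v|\to0$.

Now fix $\Lambda\geq1$ and a closed disk $D$ centred at a pole of multiplicity at least $M$. For a cluster with $|v|$ large, the disk $W=\cD(v,|v|/4)$ lies in $\{|z|>R\}$ and contains all its disks $\cD(z_j,\Lambda s)$. Also $c\sigma\le1$, and there is a branch $G:W\to D$ satisfying \eqref{pole}. Suppose that for each member of the cluster we have a measure $\nu_j\prec\omega(r/s)$ supported in $\cD(z_j,\Lambda s)$. Put
$$\nu'=G_*\Big(\frac1N\sum_j\nu_j\Big).$$
A set of diameter at most $s$ meets at most $(\Lambda+2)^2$ of the disks $\cD(z_j,\Lambda s)$. Therefore \eqref{pole} gives
\begin{equation}\label{avg}
\nu'(U)\le\frac{(\Lambda+2)^2}N\,\omega\Big(\frac r{c\sigma}\Big)\quad\text{if }r=\diam U\le c\sigma .
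\end{equation}
For $r>c\sigma$ we shall just use $\nu'(U)\le1$.

\bigskip
\noindent\emph{Proof of Proposition \ref{step} in case (a).}
Here $t<1$, and we choose $\varepsilon>0$ with $\delta_M(\Delta)>t+2\varepsilon$. We may assume that $R>|w_0|+r_0$.

Apply the five islands theorem to small disks about five distant poles of multiplicity at least $M$. We obtain a disk $D$ as in the statement and two branches $\phi_1,\phi_2$ of $f^{-1}$, defined in a neighbourhood of $D$, with disjoint images in $\{|z|>\max(R,R_1)\}$. Composing with branches $G$ gives two univalent branches $S_1,S_2$ of $f^{-2}$ which map $D$ onto disjoint subsets of $D$. Choose $b\ge2$ such that
$$\operatorname{dist}(S_1(D),S_2(D))\ge1/b\quad\text{and}\quad|S_i(x)-S_i(y)|\ge|x-y|/b\ \text{ for }x,y\in D.$$
Then fix $\alpha\in(0,t)$ so small that $b^\alpha\le\sqrt2$ and $2\alpha\log_2b\le\varepsilon/2$.

For a measure $\mu$ on $D$ put $\Sp\mu=\frac12\big((S_1)_*\mu+(S_2)_*\mu\big)$. This is a pullback along the route $D,\ \phi_1(D)\cup\phi_2(D),\ D$. Suppose that $\mu\prec\omega$ and $r=\diam U$. If $r<1/b$, then $\Sp\mu(U)\le\omega(br)/2$. Otherwise $\Sp\mu(U)\le1\le(br)^\alpha\le(br)^t$. For $B,\tau,A_1\geq0$, $A_2\ge1$ and $\psi\in\Psi$ it follows that
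\begin{align}
\mu\prec Br^\alpha&\ \Longrightarrow\ \Sp\mu\prec\max(2,B/\sqrt2)\,r^\alpha,\label{S1}\\
\mu\prec\max(A_1\psi,A_2r^t)&\ \Longrightarrow\ \Sp\mu\prec b\max(A_1\psi,A_2r^t),\label{S2}\\
\mu\prec\max(2r^\alpha,\tau)&\ \Longrightarrow\ \Sp\mu\prec\max(2r^\alpha,\tau/2).\label{S3}
\end{align}

We claim that there are $T\ge1$ and a route in $\{|z|>R\}$ from $D$ to $D$ with the following property: for every $\psi\in\Psi$, every measure $\mu\prec\psi$ on $D$ has a pullback
\begin{equation}\label{improve}
\nu\prec\min\big(2r^\alpha,\ \max(Tr^t,\psi/2)\big).
\end{equation}

To prove this, take $L$ from Proposition \ref{landau}, and choose $\theta\in(0,1)$ with
$$\frac{r_0}{4\theta}>L\max_{w\in D}|w-w_0|^2.$$
The function $F_j(z)=f(z_j+s_jz/\theta)$ maps $D(0,\theta)$ into $\Delta$, which is disjoint from $D$. Moreover, $F_j(0)=w_0$ and $|F_j'(0)|=r_0/(4\theta)$. So Proposition \ref{landau} applies. For each member of a cluster it gives, after rescaling, a measure $\nu_j\prec C_2\psi(r/s)$ supported in $f^{-1}(\supp\mu)\cap\cD(z_j,\Lambda s)$, where $\Lambda=8/\theta$.

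The resulting measure $\nu'$ is a pullback of $\mu$ along $D,W,D$. For $r\le c\sigma\leq1$ we have $\psi(r/(c\sigma))\le2(r/(c\sigma))^\alpha$ and $\psi(r/(c\sigma))\le(c\sigma)^{-t}\psi(r)$. Hence \eqref{avg} yields
$$\nu'\prec C_3\sigma^{-\alpha}r^\alpha\quad\text{and}\quad\nu'\prec C_3\sigma^{-t}\max(\psi/N,r^t),$$
where $C_3\ge1$ does not depend on $\mu$, $\psi$ or the cluster.

Let $k$ be the least integer with $2^{k/2}\ge C_3\sigma^{-\alpha}$, and put $\nu=\Sp^k\nu'$. By the choice of $\alpha$ we have $b^k\le C_4\sigma^{-\varepsilon/2}$, with $C_4\geq1$ independent of the cluster. By \eqref{S1}, $\nu\prec2r^\alpha$. By \eqref{S2} and \eqref{gain},
$$\nu\prec\max\big(C_3C_4\sigma^{\varepsilon/2}\psi,\ C_3C_4\sigma^{-t-\varepsilon/2}r^t\big).$$
Fixing a cluster with $C_3C_4\sigma^{\varepsilon/2}\le1/2$ proves the claim.

The right side of \eqref{improve} again belongs to $\Psi$. So we may repeat the route $n$ times, and obtain a pullback
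\begin{equation}\label{iterate}
\nu\prec\max(Tr^t,2^{-n}\psi).
\end{equation}

To prove (ii), note that $\mu\prec T'r^t$ implies $\mu\prec T'r^\alpha$. By \eqref{S1} and \eqref{S2}, a fixed number of applications of $\Sp$ gives a measure bounded by $\psi=\min(2r^\alpha,T''r^t)\in\Psi$. This number and $T''$ depend on $T'$ but not on $\mu$. Now use \eqref{iterate} with $2^{-n}T''\le T$.

To prove (i), apply $\Sp$ repeatedly to the point mass at the centre of $D$, which lies in $\J(f)$. By \eqref{S3}, a weak limit point is a measure $\mu\prec2r^\alpha$ on $D\cap\J(f)$. Use \eqref{iterate} with $\psi=2r^\alpha$, and take a weak limit point as $n\to\infty$. \qed

\bigskip
\noindent\emph{Proof of Proposition \ref{step} in case (b).}
Choose $\Delta=\Delta_n=D(w_0,r_0)$ and $\varepsilon>0$ with $|w_0|>R+1$ and $\delta_M(\Delta)>t+2\varepsilon$. Put $D=\cD(w_0,\min(r_0,1)/2)$. Let $\mu$ be a measure on $D$ with $\mu\prec\omega=\max(T'r^t,\tau)$, where $T',\tau\ge0$.

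For the members of a cluster put $\nu_j=(g_j)_*\mu$. By Koebe's distortion theorem, $\nu_j\prec\omega(Cr/s)$ and $\supp\nu_j\subset\cD(z_j,\Lambda s)$, where $C$ and $\Lambda$ depend only on $r_0$. Both $N$ and $N\sigma^t$ tend to $\infty$ along the clusters. So by \eqref{avg} we can fix a cluster, independently of $\mu$, $T'$ and $\tau$, for which
$$\nu'\prec\max(Tr^t,\omega/2),\qquad\text{where }T=(c\sigma)^{-t}.$$
Iterating this with $\tau=0$ gives (ii). Iterating it from the point mass at $w_0$, with $\tau=1$, and taking a weak limit point gives (i). \qed

\bigskip
\noindent\emph{The lower bound in Theorem \ref{main}.}
If $f$ has only finitely many poles, then it has a direct singularity over $\infty$. In this case $\I(f)\cap\J(f)$ contains continua \cite[Theorem 1.2]{BRS} and so has dimension at least $1$. We may therefore assume that there are infinitely many poles of multiplicity at least $M$, where $M=1$ for the first assertion.

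Let $\varphi_k:H\to\Omega_k$, $1\le k\le p$, parametrize disjoint tracts in $\{|z|>1\}$. Let $\Delta_k$ be a small disk about $f(\varphi_k(1))$. There are branches of $f^{-1}$ in $\Delta_k$ which take its centre to the points $\varphi_k(1+2\pi in)$, $n\in\mathbb Z$. By Theorem \ref{general}(a) it suffices to show that
$$\max_k\delta_M(\Delta_k)\ge\frac{Mp}{Mp+2}.$$
Suppose instead that $\max_k\delta_M(\Delta_k)<t<Mp/(Mp+2)$.

We turn the series into an integral mean of the tract map; compare \cite{Ma2}. The function $\chi_k=\varphi_k^{-1/M}$ is univalent and bounded in $H$, and $M|\chi_k'|=|\varphi_k'|\,|\varphi_k|^{-1-1/M}$. Our assumption gives $\sum_n|\chi_k'(1+2\pi in)|^t<\infty$. By Koebe's distortion theorem,
$$\int_{-\infty}^\infty|\chi_k'(1+iy)|^t\,dy<\infty.$$
The function $|\chi_k'|^t$ is subharmonic and bounded for $\re\zeta\ge1$, so it is majorized there by its Poisson integral. Hence $|\chi_k'(x)|^t=O(1/x)$ as $x\to+\infty$. Since $\chi_k(x)\to0$ and $t<1$, integration gives $\chi_k(x)=O(x^{1-1/t})$. Thus there is $c_0>0$ such that
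\begin{equation}\label{far}
|\varphi_k(x)|\ge c_0\,x^{M(1-t)/t}\quad\text{for all $k$ and all large $x$}.
\end{equation}

We compare this with Ahlfors' length--area estimate. For large $x$ put $r_1=\max_k|\varphi_k(1)|$ and $r_2=\min_k|\varphi_k(x)|$. On $V=\{\zeta\in H:e^{-\pi}<|\zeta|<e^\pi x\}$ consider the metric $|d\zeta|/|\zeta|$, which has area $\pi(\log x+2\pi)$. Transport it to each $\varphi_k(V)$ and extend it by zero. This gives a metric $\lambda(z)|dz|$ in the plane.

For $r_1<r<r_2$, the circle $|z|=r$ meets $\varphi_k([1,x])$. It is not contained in $\Omega_k$, which is simply connected and omits $0$. So it contains a crosscut of $\Omega_k$ whose preimage passes through $[1,x]$ and satisfies $\re\zeta\to0$ at both ends. Each half of this preimage either leaves $V$ or has $|\arg\zeta|\to\pi/2$. In both cases it has length at least $\pi/2$. Hence the circle has $\lambda$-length at least $p\pi$, and the Cauchy--Schwarz inequality gives
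$$p^2\pi^2\log\frac{r_2}{r_1}\le2\pi\int\lambda^2\,dA=2p\pi^2(\log x+2\pi).$$
So $r_2=O(x^{2/p})$. This contradicts \eqref{far}, because $M(1-t)/t>2/p$. \qed

\bigskip
\noindent\emph{Sharpness of Theorem \ref{main}.}
For $p\ge2$, let $h$ be a Nevanlinna function whose Schwarzian derivative has degree $p-2$. After composing with a M\"obius map, we may assume that $\infty$ is not an asymptotic value. For $p=1$, take $h(z)=1/(2-\cos\sqrt z)$. In each case $h$ has finitely many singular values and exactly $p$ logarithmic singularities. Its poles $a_j$ are simple, and they and their residues $b_j$ satisfy
$$|a_j|\asymp j^{2/p},\qquad|b_j|\asymp j^{2/p-1}$$
for large $j$. See \cite[Section 2]{Cui} for $p\ge2$; for $p=1$ this is a direct computation.

The function $f=h^M$ has $p$ logarithmic singularities and satisfies the hypotheses of Theorem B. The terms of \eqref{BKseries} are comparable to $j^{-t(1+2/(Mp))}$. Hence $\dim\I(f)=Mp/(Mp+2)$.

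\bigskip
\noindent\emph{Sharpness of Theorem \ref{general}(a).}
For $\lambda\in\mathbb Z+i\mathbb Z$ put
$$n_\lambda=2^{|\lambda|^2+4},\qquad q_\lambda(z)=\frac{z-\lambda}{1+(4(z-\lambda))^{n_\lambda}},\qquad h=\sum_\lambda q_\lambda .$$
We have $|q_\lambda(z)|\le2^{-n_\lambda}$ for $|z-\lambda|\ge1/2$. Thus $|h-q_\lambda|<10^{-4}$ in $D(\lambda,1/2)$, and $|h|<10^{-4}$ outside these disks. In particular, all asymptotic values of $h$ lie in the unit disk.

If $|h(z)|$ is large, then $y=(4(z-\lambda))^{n_\lambda}$ is close to $-1$ for some $\lambda$. Then $q_\lambda'(z)=(1+y-n_\lambda y)/(1+y)^2$ is large, while $(h-q_\lambda)'(z)$ is bounded by Cauchy's estimate. So the critical values of $h$ are bounded as well, and Theorem B applies to $f=h^M$. There are $n_\lambda$ poles on the circle $|z-\lambda|=1/4$, each with $|b_j|=1/(16n_\lambda)$. The series \eqref{BKseries} is therefore comparable to
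$$\sum_\lambda n_\lambda^{1-t}(1+|\lambda|)^{-t(1+1/M)},$$
and $\dim\I(f)=1$.

On the other hand, $|h(z)-(z-\lambda)|<10^{-3}$ on $\cD(\lambda,1/8)$. By Rouch\'e's theorem, a branch of $h^{-1}$ maps $D(0,1/10)$ into $D(\lambda,1/8)$. Its derivative at $1/20$ is comparable to $1$. For a small disk $\Delta$ about $20^{-M}$, comparison with $\sum_{\lambda\ne0}|\lambda|^{-t(1+1/M)}$ gives $\delta_M(\Delta)\ge2M/(M+1)$. This exceeds $1$ for $M\ge2$.

\bigskip
\noindent\emph{Direct singularities.}
Let $g(z)=\prod_{n\ge1}(1-z/4^n)$, an entire function of order zero. Its minimum modulus on $|z|=2\cdot4^n$ is $|g(2\cdot4^n)|$, which tends to $\infty$. So $g$ has no finite asymptotic values. By Laguerre's theorem its critical points are real, with exactly one between any two consecutive zeros. Hence its critical values tend to $\infty$. Thus $f=1/g$ belongs to $\B$, has simple poles, and does not have $\infty$ as an asymptotic value. The bound of Bergweiler and Kotus gives $\dim\I(f)=0$. Yet $f$ omits $0$, and so it has a direct singularity over $0$.

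\end{document}
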